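\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Multiplicative tilings of the real line]{An elementary proof of the structure theorem for multiplicative tilings of the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\RR$ be a measurable set, bounded away from $0$ and $\infty$, whose dilates by the elements of a discrete set $A$ tile the line. Kolountzakis and Wang showed that on a logarithmic scale the positive and negative parts of $A$ are periodic and rational, unless $\Omega$ is symmetric, in which case this holds for their union. Their proof rests on Cohen's idempotent theorem and the Skolem--Mahler--Lech theorem. We give a short, self-contained proof that uses neither of these, nor the Fourier transform. By differentiating the tiling equation with respect to the positions of the tiles we show that only finitely many distances can occur between nearby tiles. Periodicity and rationality then come from two applications of the pigeonhole principle.
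\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Tilings of the line by one bounded set are very rigid. For tilings by translation this is classical \cite{newman,LM,LW,KL}. Tilings by dilation, which appear in the theory of wavelet sets \cite{DL,wang}, were shown to be similarly rigid by Kolountzakis and Wang \cite{KW}.

\begin{definition}[Multiplicative tiling]
Let $\Omega\subseteq\RR$ be measurable and let $A\subseteq\RR\setminus\{0\}$ be discrete, hence countable. We call $A\cdot\Omega$ a \emph{tiling}, and $A$ a \emph{set of multiples} for $\Omega$, if
$$
\sum_{c\in A}\one_\Omega(x/c)=1\quad\text{for almost all }x\in\RR.
$$
\end{definition}

The main theorem of \cite{KW}, which is Theorem \ref{th:main} below, makes two claims about the logarithms of a set of multiples. They are \emph{periodic}, and they are \emph{rational}, in the sense that their differences are rational multiples of the period. In \cite{KW} periodicity is obtained by the method of Leptin and M\"uller \cite{LM} and of Kolountzakis and Lagarias \cite{KL}. This method passes through the Fourier transform of a measure and Meyer's application \cite{meyer} of Cohen's idempotent theorem \cite{cohen}. Rationality is obtained from the Skolem--Mahler--Lech theorem \cite{lech}.

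Elementary arguments are known for parts of the translational problem. Newman \cite{newman} proved periodicity in $\ZZ$ by the pigeonhole principle. Lagarias and Wang \cite{LW} carried this over to a compact tile in $\RR$ whose boundary has measure zero, by first showing that there are only finitely many local configurations. Greb\'ik, Greenfeld, Rozho\v{n} and Tao \cite{GGRT} proved that measurable tilings of the circle are rational, using a version of Tijdeman's dilation lemma \cite{tijdeman} and the mean ergodic theorem. For the periodicity of tilings of the line by a general bounded measurable set they still rely on \cite{KL}, and so on Cohen's theorem.

\medskip
\noindent{\bf Taking logarithms.}
We use the notation of \cite{KW}. For $X\subseteq\RR$ put $X^+=X\cap(0,\infty)$ and $X^-=(-X)\cap(0,\infty)$, and let
$$
\omega^\pm=\log\Omega^\pm,\qquad a^\pm=\log A^\pm.
$$
We write $\omega^\pm$ also for the indicator functions of these sets, $\delta_X$ for the sum of the unit masses at the points of $X$, and $|\cdot|$ for Lebesgue measure. Evaluating the tiling condition at $e^x$ and at $-e^x$ shows that $A\cdot\Omega$ is a tiling if and only if, almost everywhere,
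\begin{align}
\omega^+*\delta_{a^+}+\omega^-*\delta_{a^-}&=1,\label{first}\\
\omega^+*\delta_{a^-}+\omega^-*\delta_{a^+}&=1.\label{second}
\end{align}
Each of these equations describes a tiling of $\RR$ by translates of two sets.

Our aim is to derive the whole theorem from one finiteness statement about \eqref{first}: in all its solutions taken together, only finitely many distances occur between nearby tiles (Lemma \ref{lm:finite}). Otherwise some limiting configuration could be deformed to first order, each tile moving with its own velocity. But an incompressible flow on a line has constant velocity, so such a deformation is just a translation. The argument needs no information about the boundaries of the tiles. Applied to the translates of a tiling, the lemma gives periodicity. Applied to the tilings produced by the dilation lemma, it gives rationality.

The plan of the periodicity proof is that of \cite{newman,LW}, and the link between local finiteness and small perturbations of a tiling is also found in Kenyon \cite{kenyon}. The use of the dilation lemma for rationality comes from \cite{GGRT}. What is new here, as far as we know, is the proof of Lemma \ref{lm:finite} by differentiation, for arbitrary bounded measurable sets, and its use for both halves of the theorem.

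In \S\ref{sec:translational} we prove three lemmas on translational tilings, and in \S\ref{sec:multiples} we deduce the theorem. In \S\ref{sec:tile} we recall how the description of the tile follows. No result from the papers cited is used in the proofs.

\section{The structure of translational tilings}\label{sec:translational}

We call a subset of $\RR$ \emph{locally finite} if it has finitely many points in every bounded interval.

\begin{lemma}\label{lm:finite}
Suppose $\omega^+,\omega^-\subseteq(-L,L)$ are measurable sets of positive measure. Let $D$ be the set of all differences $t-t'$, where $t,t'\in a^+\cup a^-$ and $(a^+,a^-)$ ranges over all pairs of countable sets that satisfy \eqref{first}. Then $D$ is locally finite.
\end{lemma}

\begin{proof}
Suppose $d_1,d_2,\ldots$ are distinct non-zero points of $D\cap[-R,R]$. For each $n$ choose a tiling \eqref{first} with one tile placed at $0$ and another at $d_n$. Both tiles lie in $I=(-R-L,R+L)$. The tiles that meet $I$ are essentially disjoint and lie in $(-R-3L,R+3L)$, so their number is bounded independently of $n$. After passing to a subsequence we can therefore list them as
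$$
E_j+t_j+\epsilon_{j,n},\qquad j=0,1,\ldots,k,
$$
where $k$, $E_j\in\{\omega^+,\omega^-\}$ and $t_j$ do not depend on $n$, where $\epsilon_{j,n}\to0$, and where
$$
t_0=\epsilon_{0,n}=0,\qquad t_1+\epsilon_{1,n}=d_n.
$$
Write $g_j=\one_{E_j+t_j}$. Integrating the $n$-th tiling against a smooth function $\varphi$ with compact support in $I$ gives
\begin{equation}\label{test}
\sum_{j=0}^k\int g_j(x)\,\varphi(x+\epsilon_{j,n})\,dx=\int\varphi.
\end{equation}
Letting $n\to\infty$ we see that
\begin{equation}\label{limit}
\sum_{j=0}^k g_j=1\quad\text{almost everywhere on }I.
\end{equation}

Let $J=\{j:\int_I g_j>0\}$, a set which contains $0$ and $1$, and let $\eta_n=\max_{j\in J}|\epsilon_{j,n}|$. The $d_n$ are distinct, so $\eta_n>0$ for all large $n$. Along a further subsequence $\epsilon_{j,n}/\eta_n\to u_j$ for each $j\in J$, with
\begin{equation}\label{velocities}
u_0=0,\qquad \max_{j\in J}|u_j|=1.
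\end{equation}

Fix $\varphi$. For large $n$ all the functions $\varphi(\cdot+\epsilon_{j,n})$ are supported in $I$, so only the terms with $j\in J$ contribute to \eqref{test}. Subtract from \eqref{test} its limit and divide by $\eta_n$. Since $\varphi(x+\epsilon)-\varphi(x)=\epsilon\varphi'(x)+O(\epsilon^2)$ uniformly in $x$, we get
$$
0=\sum_{j\in J}\int g_j(x)\,\frac{\varphi(x+\epsilon_{j,n})-\varphi(x)}{\eta_n}\,dx
\ \longrightarrow\ \int\Big(\sum_{j\in J}u_jg_j\Big)\varphi'.
$$
Thus $\sum_{j\in J}u_jg_j$ has weak derivative zero on the interval $I$, and so it is constant almost everywhere there. By \eqref{limit} it takes each value $u_j$, $j\in J$, on a subset of $I$ of positive measure. Hence the $u_j$ are all equal, which contradicts \eqref{velocities}.
\end{proof}

The next lemma is the usual observation that a long enough piece of a tiling determines the rest.

\begin{lemma}\label{lm:unique}
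Suppose $f\in L^1(\RR)$ is non-zero and vanishes outside $(-L,L)$. Let $\nu=\sum_{t\in\Lambda}c_t\delta_t$, where $\Lambda$ is locally finite and disjoint from $[-L,L]$. If $f*\nu=0$ almost everywhere then $\nu=0$.
\end{lemma}

\begin{proof}
We may assume that all $c_t$ are non-zero. Suppose $\Lambda\neq\emptyset$. Reflecting if necessary, we may assume that $\Lambda$ has a least positive point $t>L$. Choose $\eta>0$ with $\Lambda\cap(t,t+\eta)=\emptyset$, and let $u\ge-L$ be the largest number such that $f=0$ almost everywhere on $(-\infty,u)$.

Let $x\in(t+u,t+u+\eta)$ and $s\in\Lambda$. If $s<t$ then $s<-L$, so $x-s>L$. If $s>t$ then $x-s<u$. Hence $0=f*\nu(x)=c_tf(x-t)$ for almost all such $x$. So $f$ vanishes almost everywhere on $(u,u+\eta)$, contrary to the choice of $u$.
\end{proof}

The last lemma is a case of the dilation lemma \cite{tijdeman,CM}, \cite[Theorem 1.2(i)]{GGRT}. We include its standard proof.

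\begin{lemma}\label{lm:dilation}
Suppose $G$ is a compact abelian group, written multiplicatively, $b_1,\ldots,b_n\in G$, and $F:G\to\{0,1,2,\ldots\}$ is measurable with $\sum_iF(x/b_i)=1$ almost everywhere. If $q$ is a power of a prime $p$ that does not divide $n$, then $\sum_iF(x/b_i^q)=1$ almost everywhere.
\end{lemma}

\begin{proof}
The operators $T_ih(x)=h(x/b_i)$ commute, and $(T_1+\cdots+T_n)F=1$. By the Frobenius identity we have, almost everywhere,
$$
H:=(T_1^q+\cdots+T_n^q)F\equiv(T_1+\cdots+T_n)^qF=n^{q-1}\not\equiv0\pmod p.
$$
Hence $H\ge1$ almost everywhere. For normalized Haar measure $\int H=n\int F=1$, so $H=1$ almost everywhere.
\end{proof}

\section{The structure of the set of multiples}\label{sec:multiples}

We consider sets of the form
\begin{equation}\label{form}
\alpha\ZZ+\{r_1,\ldots,r_s\},\qquad\text{where }\alpha>0\text{ and all }r_i-r_j\in\alpha\QQ.
\end{equation}
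The empty set is included, with $s=0$.

\begin{theorem}[Kolountzakis and Wang {\cite[Theorem 2]{KW}}]\label{th:main}
Let $\Omega\subseteq\RR$ be measurable, bounded, and disjoint from a neighborhood of $0$. Let $A\subseteq\RR\setminus\{0\}$ be a discrete set for which $A\cdot\Omega$ is a tiling.
\begin{enumerate}
\item[(i)] If $|\Omega^+\triangle\,\Omega^-|=0$, then $A^+\cap A^-=\emptyset$ and $a^+\cup a^-$ has the form \eqref{form}. Every other way of partitioning this union into $a^+$ and $a^-$ also gives a tiling.
\item[(ii)] If $|\Omega^+\triangle\,\Omega^-|>0$, then $a^+$ and $a^-$ have the form \eqref{form} with the same $\alpha$. If moreover $\Omega^+$ and $\Omega^-$ both have positive measure, then $a^+\cup a^-$ also has this form.
\end{enumerate}
\end{theorem}

\begin{proof}
We first work under the assumption
\begin{equation}\label{main-case}
|\Omega^+|>0,\quad|\Omega^-|>0,\quad\text{and either }|\Omega^+\triangle\,\Omega^-|>0\text{ or }A^-=\emptyset,
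\end{equation}
and show that $a^+$, $a^-$ and $a=a^+\cup a^-$ all have the form \eqref{form} with the same $\alpha$. Choose $L$ with $\omega^\pm\subseteq(-L,L)$ and let $D$ be the locally finite set of Lemma \ref{lm:finite}. The set $a$ is infinite because the tiles are bounded. It is locally finite because $a-t\subseteq D$ for every $t\in a$.

\medskip
{\bf Periodicity.}
For $t\in a$ the two sets $(a^\pm-t)\cap[-L,L]$ are contained in the finite set $D\cap[-L,L]$. Hence there are $t<t'$ in $a$ that give the same ordered pair of sets. In other words, the measures
$$
\nu^\pm=\delta_{a^\pm-t}-\delta_{a^\pm-t'}
$$
have no atoms in $[-L,L]$. Equations \eqref{first} and \eqref{second} are invariant under translation, so their sum and their difference yield
$$
(\omega^++\omega^-)*(\nu^++\nu^-)=0,\qquad(\omega^+-\omega^-)*(\nu^+-\nu^-)=0.
$$
By Lemma \ref{lm:unique} the first identity gives $\nu^++\nu^-=0$. If $|\Omega^+\triangle\,\Omega^-|>0$ the second gives $\nu^+-\nu^-=0$, and if $A^-=\emptyset$ then $\nu^-=0$ trivially. In both cases $\nu^+=\nu^-=0$, so $\alpha=t'-t$ is a period of $a^+$ and of $a^-$.

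\medskip
{\bf Rationality.}
Put $\lambda=e^\alpha$, and let $b_1,\ldots,b_n$ be the points of $A$ with $1\le|b_i|<\lambda$. Then
$$
A=\{\lambda^mb_i:\ m\in\ZZ,\ 1\le i\le n\}.
$$
Fix a prime $p$ that does not divide $n$, and let $q$ be any power of $p$. We apply Lemma \ref{lm:dilation} to the function $F(x)=\sum_{m\in\ZZ}\one_\Omega(x/\lambda^m)$ on the group $G=(\RR\setminus\{0\})/\lambda^\ZZ$, which consists of two circles. It shows that the sets $\lambda^mb_i^q\,\Omega$ tile $\RR$. In particular the numbers $\lambda^mb_i^q$ are distinct, and they form another set of multiples for the same tile $\Omega$.

Let $\theta=\log|b_i|-\log|b_j|$. By the definition of $D$ we have $q\theta+\alpha\ZZ\subseteq D$ for every power $q$ of $p$. Since $D\cap[0,\alpha)$ is finite, there are two powers $q\ne q'$ with $q\theta\equiv q'\theta\pmod{\alpha\ZZ}$. Therefore $\theta\in\alpha\QQ$. This proves our claim under \eqref{main-case}, and with it (ii) when $\Omega^+$ and $\Omega^-$ both have positive measure.

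\medskip
{\bf Symmetric tiles.}
In case (i) the sets $c\,\Omega$ and $-c\,\Omega$ agree up to measure zero, and they have positive measure. So $A$ cannot contain both $c$ and $-c$, and the signs of its elements may be changed at will. Making all of them positive puts us in case \eqref{main-case}, and (i) follows.

\medskip
{\bf Tiles of one sign.}
It remains to prove (ii) when one of $\Omega^\pm$ has measure zero. Replacing $\Omega$ by $-\Omega$ if necessary, we may assume that $|\Omega^-|=0$. Then \eqref{first} and \eqref{second} read $\omega^+*\delta_{a^\pm}=1$. So each of $A^+$ and $A^-$ is a set of multiples for the symmetric tile $\Omega^+\cup(-\Omega^+)$. By (i), $a^\pm$ has the form \eqref{form} with some period $\alpha^\pm$ and with $s^\pm$ points in each period. Integrating $\omega^+*\delta_{a^\pm}=1$ over a period gives $\alpha^\pm=s^\pm|\omega^+|$. Thus $\alpha=s^+s^-|\omega^+|$ is an integer multiple of both periods, and both sets have the form \eqref{form} with this $\alpha$.
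\end{proof}

\noindent{\bf Remarks.}
(1) The last assertion of (ii) is not part of the statement in \cite{KW}, but it is the goal of the rationality argument there. It does need both signs, as is shown by $\Omega=[1,e)$ with $a^+=\ZZ$ and $a^-=\ZZ+\sqrt2$.

(2) Part (i) contains the periodicity and rationality of translational tilings of $\RR$ by an arbitrary bounded measurable set \cite{LM,LW,KL}, so these too receive an elementary proof.

(3) The argument in \cite{KW} passes through a periodicity statement for integer-weighted translates of an integer-valued function \cite[Theorem 1(i)]{KW}. We neither use nor reprove it, and in that generality it requires a further hypothesis. Indeed, if
$$
f=\one_{[0,1)}+\one_{[\sqrt2,\sqrt2+1)},\qquad\mu=\delta_\ZZ+\sum_{m\in\ZZ}(-1)^m\delta_{m\sqrt2+1/2},
$$
then $f*\mu=2$, although $\mu$ is not periodic. Our proof avoids this difficulty by using the disjointness of the tiles in Lemma \ref{lm:finite}.

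\section{The structure of the tile}\label{sec:tile}

The description of $\Omega$ follows from Theorem \ref{th:main} as in \cite[\S4]{KW}. If $\Omega$ is essentially symmetric or of one sign, the problem is that of a single translational tile, for which see \cite{LW}. In the remaining case, after translating $a^\pm$ together and rescaling the logarithmic axis, we may assume that $a^+$ and $a^-$ are subsets of $\ZZ$ with a common integer period $N$. For $x\in[0,1)$ let
$$
B_x^\pm=\{m\in\ZZ:\ x+m\in\omega^\pm\}.
$$
Restricting \eqref{first} and \eqref{second} to the cosets $x+\ZZ$, we find that they hold if and only if, for almost all $x\in[0,1)$,
$$
\ZZ=(B_x^++a^+)\cup(B_x^-+a^-)=(B_x^++a^-)\cup(B_x^-+a^+),
$$
with every integer represented exactly once in each of the two unions. Modulo $N$ these are the cross tilings of $\ZZ/N\ZZ$ studied in \cite[\S5]{KW}.

\end{document}
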